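# Reflexivity of symmetric (co)homology polytopes of arbitrary complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donzelmann, Holleben and Juhnke characterized reflexivity of the symmetric homology polytope of a $d$-dimensional complex with $H_d=0$. We remove the hypothesis $H_d=0$ and characterize reflexivity for every centrally symmetric lattice polytope. In particular, an element of finite order at least $3$ in $H_{d-1}$ always obstructs reflexivity, for both the homology and the cohomology polytope. We answer their question on subcomplexes in the negative. We also give criteria that do not refer to facets when $H_d$ has rank one and for barycentric subdivisions, and we show that deciding reflexivity is fixed-parameter tractable in the rank of $H_d$.

## 1. Introduction

Let $A\in\mathbb Z^{m\times s}$ be a nonzero matrix with columns $a_1,\dots,a_s$. Put
$$P_A=\operatorname{conv}\{\pm a_1,\dots,\pm a_s\},\qquad V=\operatorname{span}_{\mathbb R}\{a_i\},\qquad N=V\cap\mathbb Z^m,\qquad \beta=\dim\ker A .$$
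For a facet $F$ of $P_A$, let $u_F$ be the linear form on $V$ that equals $1$ on $F$, and let
$$S(F)=\{i : a_i\in F\text{ or }-a_i\in F\}.$$
The *index* of $P_A$ is the least positive integer $\ell$ such that every $\ell u_F$ is integer-valued on $N$. The polytope is *reflexive* if $\ell=1$.

For $S\subseteq[s]$, let $A_S$ be the submatrix with columns in $S$, and let $T_S$ be the torsion subgroup of its cokernel. Call $S$ *independent*, or a *basis*, if its columns are independent, or form a basis of $V$.

**Definition.** A set $S$ is *admissible* if

- **(A1)** $2T_S=0$, and
- **(A2)** every $I\subseteq S$ with $\sum_{i\in I}a_i\equiv0\pmod 2$ has even cardinality.

Let $\Delta$ be a simplicial complex of dimension $d\ge1$ with top boundary map $\partial$. Its *symmetric homology* and *cohomology polytopes* are $P_\Delta=P_\partial$ and $P^\Delta=P_{\partial^\top}$ [DHJ].

For $A=\partial$, the number $\beta$ is the rank of $H_d(\Delta)$, and bases are spanning forests. A set $S$ generates a subcomplex $\Delta_S$, and $T_S$ is the torsion subgroup of $H_{d-1}(\Delta_S;\mathbb Z)$. Condition (A2) says that every mod $2$ $d$-cycle of $\Delta_S$ has an even number of simplices. This is automatic for even $d$, because a mod $2$ cycle $I$ has an even number $(d+1)|I|$ of simplex–ridge incidences.

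### Previous results

- Ohsugi and Hibi [OH2, Lemma 2.11] proved reflexivity when all nonzero maximal minors of a matrix of full row rank are $\pm1$.
- Wirth classified reflexive centrally symmetric crosspolytopes (see [Ni]). Nill [Ni] extended this to *simplicial* reflexive polytopes with a pair of opposite facets. His proof shows that the vertices of such a facet generate a lattice containing $2N$.
- The main result of Donzelmann, Holleben and Juhnke [DHJ, Theorems 6.3 and 6.7] reads, in our language: *if $\beta=0$, then $P_A$ is reflexive if and only if $[s]$ is admissible.*

For $\beta>0$, [DHJ] gives a facet-by-facet restatement of the definition and sufficient conditions (Proposition 6.6 and Corollary 6.15), and describes a complete characterization as seemingly out of reach. Its Question 9.3 asks whether reflexivity of $P_\Delta$ passes to all $d$-dimensional subcomplexes. Its other question, on $\gamma$-positivity, has a negative answer by work of Ferroni [Fe].

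### New results

A *filling* of $x\in V$ is a vector $c\in\mathbb R^s$ with $Ac=x$. It is *minimal* if it minimizes the mass $\sum|c_i|$.

**Theorem 1.** *For every nonzero integer matrix $A$, the following are equivalent.*

- **(a)** *$P_A$ is reflexive.*
- **(b)** *$S(F)$ is admissible for every facet $F$.*
- **(c)** *$S(F)$ contains an admissible basis for every facet $F$.*
- **(d)** *Outside a finite union of affine hyperplanes of $V$, every $x\in N$ has a minimal filling in $\frac12\mathbb Z^s$ with an even number of non-integer entries.*

If $\beta=0$, then $S(F)=[s]$ for all $F$, and we recover the theorem of [DHJ]. The implication (c)⇒(a) is their sufficient condition. The main new point is that (b) and (c) are necessary. For even $d$ the result is purely homological: $P_\Delta$ is reflexive if and only if no group $H_{d-1}(\Delta_{S(F)};\mathbb Z)$ has an element of finite order greater than $2$.

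**Theorem 2.** *If $P_A$ has index $\ell$, then $\operatorname{lcm}(1,2,\dots,2\ell)$ annihilates $T_{[s]}$.*

*Hence, if $H_{d-1}(\Delta;\mathbb Z)$ has an element of prime power order $q$, then both $P_\Delta$ and $P^\Delta$ have index at least $q/2$. If either polytope is reflexive, the torsion of $H_{d-1}(\Delta;\mathbb Z)$ is an elementary abelian $2$-group.*

Every elementary abelian $2$-group occurs, as disjoint unions of projective planes show. Theorem 2 also extends the inclusion of $2N$ in the vertex lattice from simplicial to all centrally symmetric reflexive polytopes.

**Theorem 3.** *For every $k\ge1$ there are $2$-complexes $\Gamma_k\subset\Delta_k$ on $3k+3$ vertices such that $P_{\Delta_k}$ is reflexive and $P_{\Gamma_k}$ has index at least $2^{k-1}$.*

So Question 9.3 of [DHJ] has a negative answer, already on nine vertices. The answer is positive in two cases, and there the facets disappear from the criterion.

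**Theorem 4.** *Suppose that*

1. *$\beta\le1$, or*
2. *$A$ is the top boundary map of a simplicial subdivision $\Delta$ of a $d$-complex $\Sigma$ in which every $d$-simplex is cut into at least $d+1$ pieces.*

*Then $P_A$ is reflexive if and only if every basis is admissible. In that case $P_{A_S}$ is reflexive for every nonzero submatrix $A_S$.*

*If $\Delta$ is the barycentric subdivision of $\Sigma$, then $P_\Delta$ is reflexive if and only if no subcomplex of $\Sigma$ has an element of finite order greater than $2$ in $H_{d-1}(\,\cdot\,;\mathbb Z)$.*

**Theorem 5.** *Reflexivity of $P_A$ can be decided in time $f(\beta)\cdot\operatorname{poly}(\operatorname{size}A)$ for a computable function $f$.*

## 2. A divisibility lemma for cones

The case $L=1$ of the following lemma is the familiar argument that polytopes of facet width one are compressed [OH1, Su]. For larger widths, an arbitrary flag of faces can lose a factor at every step. Choosing the flag by divisibility prevents these losses from accumulating.

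**Lemma 6.** *Let $G$ be a finite set of vectors generating a pointed cone $C$. Let $U$ be a finite set of linear forms such that*
$$C=\{x\in\operatorname{span}G : u(x)\ge0\text{ for all }u\in U\}.$$
*Let $R$ be a subring of $\mathbb Q$ and let $L\in R$. Suppose that the nonzero values $u(g)$, for $u\in U$ and $g\in G$, lie in $R$ and divide $L$ in $R$. Suppose also that of any two of them, one divides the other in $R$.*

*Then $G$ contains a basis $B$ of $\operatorname{span}G$ with the following property: if $x\in\operatorname{span}G$ and $u(x)\in R$ for all $u\in U$, then $Lx$ is an $R$-linear combination of $B$.*

*Proof.* We induct on $\dim C$, the case of dimension $0$ being trivial. Discard all forms of $U$ that do not define a facet of $C$. This preserves the hypotheses and strengthens the conclusion.

Choose $u_0\in U$ and $g_0\in G$ such that $h=u_0(g_0)$ is nonzero and divides all remaining values $u(g)$. The facet $C'=C\cap\ker u_0$ is generated by $G'=G\cap C'$, and
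$$\operatorname{span}G'=\operatorname{span}G\cap\ker u_0 .$$
The pair $(G',U)$ satisfies the hypotheses with the same $L$. Let $B'$ be the basis given by induction, and put $B=B'\cup\{g_0\}$.

Given $x$ as in the statement, set
$$x'=x-\frac{u_0(x)}h\,g_0\in\operatorname{span}G' .$$
For every $u\in U$ we have
$$u(x')=u(x)-u_0(x)\,\frac{u(g_0)}h\in R .$$
By induction, $Lx'$ is an $R$-linear combination of $B'$. Therefore $Lx=Lx'+(L/h)\,u_0(x)\,g_0$ is an $R$-linear combination of $B$. ∎

The condition that one value divides the other always holds in the local ring $\mathbb Z_{(p)}$. It also holds in $\mathbb Z$ when all values lie in $\{0,1,2\}$.

## 3. Proofs of Theorems 1 and 2

The norm on $V$ with unit ball $P_A$ is $\|x\|=\max_{F'}u_{F'}(x)$, where $F'$ ranges over the facets. It equals the least mass of a filling of $x$.

Fix a facet $F$. For $i\in S(F)$, let $g_i$ be whichever of $\pm a_i$ lies in $F$. The $g_i$ generate the pointed, full-dimensional cone
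$$C_F=\{x\in V : u_F(x)=\|x\|\}.$$
If $\ell$ is the index of $P_A$, this cone is cut out by the forms
$$U_F=\{\ell(u_F-u_{F'}) : F'\ne F\text{ a facet}\},$$
which are integer-valued on $N$. Central symmetry gives $|u_{F'}(g_i)|\le1$. Hence
$$u(g_i)\in\{0,1,\dots,2\ell\}\qquad\text{for all }u\in U_F,\ i\in S(F).\tag{1}$$

**Proof of Theorem 2.** Put $L=\operatorname{lcm}(1,\dots,2\ell)$ and let $x\in N$. By (1), Lemma 6 applies with $R=\mathbb Z_{(p)}$ for every prime $p$. So the class of $Lx$ in $T_{S(F)}=N/\sum\mathbb Zg_i$ has order prime to every $p$, and is therefore zero. The group $T_{[s]}$ is a quotient of $T_{S(F)}$, so $LT_{[s]}=0$.

A prime power dividing $L$ is at most $2\ell$. The statements about $\Delta$ follow, since $\partial$ and $\partial^\top$ have the same elementary divisors. ∎

**Proof of Theorem 1.**

*(a) implies (b) and (c).* Here $\ell=1$, so by (1) Lemma 6 applies with $R=\mathbb Z$ and $L=2$. It gives a basis $B\subseteq S(F)$ with $2N\subseteq\sum_{i\in B}\mathbb Za_i$. Thus both $B$ and $S(F)$ satisfy (A1).

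Suppose $I\subseteq S(F)$ and $\sum_{i\in I}a_i\equiv0\pmod2$. Then $x=\frac12\sum_{i\in I}g_i$ lies in $N$, so $|I|/2=u_F(x)$ is an integer. This proves (A2) for both sets.

*Each of (b) and (c) implies (a).* In both cases $S(F)$ contains an admissible set $S$ whose columns span $V$. Let $x\in N$. By (A1), $2x=\sum_{i\in S}c_ig_i$ with $c_i\in\mathbb Z$. By (A2), an even number of the $c_i$ are odd. Hence $u_F(x)=\frac12\sum c_i$ is an integer.

*(a) implies (d).* We use the standard conductor argument for affine monoids. Fix $F$ and put $\Lambda=\sum\mathbb Zg_i$. The bounded set $\sum[0,1]g_i$ contains finitely many points of $\Lambda$. Choose an integer $K\ge0$ such that each of them is an integer combination of the $g_i$ with all coefficients at least $-K$. Put $w=K\sum g_i$. Splitting real coefficients into integer and fractional parts shows that every point of $\Lambda\cap(w+C_F)$ is a nonnegative integer combination of the $g_i$.

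Let $x\in N\cap C_F$. By (b), $2x\in\Lambda$.

- If $2x\in w+C_F$, then $x=\sum c_ig_i$ with $c_i\in\frac12\mathbb Z_{\ge0}$. This gives a filling of mass $u_F(x)=\|x\|$, so it is minimal. Its mass is an integer, so it has an even number of non-integer entries.
- Otherwise $0\le u(2x)<u(w)$ for some $u\in U_F$. Since $u(2x)$ is an integer, this confines $x$ to finitely many hyperplanes.

The finitely many cones $C_F$ cover $V$, so (d) follows.

*(d) implies (a).* Let $E$ be the exceptional union of hyperplanes. For $x\in(N\cap C_F)\setminus E$, the number $u_F(x)=\|x\|$ is an integer.

Let $v\in N$. The set $C_F\cap(C_F-v)$ contains a translate of $C_F$, so finitely many hyperplanes cannot cover its lattice points. We can therefore choose $x$ such that both $x$ and $x+v$ lie in $(N\cap C_F)\setminus E$. Then $u_F(v)=u_F(x+v)-u_F(x)$ is an integer. ∎

## 4. Reflexivity does not pass to subcomplexes

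From now on we use the polar description from [DHJ, Section 3]. Put
$$W=A^\top\mathbb R^m,\qquad M=A^\top\mathbb Z^m,\qquad Q=W\cap[-1,1]^s .$$
The map $u\mapsto(u(a_i))_i$ identifies $V^*$ with $W$, the dual lattice of $N$ with $M$, and the polar of $P_A$ with $Q$. Thus
$$P_A\text{ is reflexive}\iff\text{every vertex of }Q\text{ lies in }M.\tag{2}$$
A point of $Q$ is a vertex exactly when its coordinates on some basis are all $\pm1$. For $A=\partial$, the sets $W$ and $M$ consist of the real and the integral $d$-coboundaries.

We need the following description of the linear ordering polytope on five elements.

**Theorem (Dridi [Dr]).** *The polytope in $\mathbb R^{10}$ defined by*
$$0\le x_{ij}\le1\quad(1\le i<j\le5),\qquad 0\le x_{ij}+x_{jk}-x_{ik}\le1\quad(1\le i<j<k\le5)$$
*has only $0/1$ vertices.*

**Proof of Theorem 3.** Let $K_j$ be the full $2$-skeleton of the simplex on the six vertices $3j-2,\dots,3j+3$. Put
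$$\Delta_k=K_1\cup\dots\cup K_k,\qquad \tau_j=[3j+1,3j+2,3j+3].$$
For $k\geq2$, the intersection $\Delta_{k-1}\cap K_k$ is the triangle $\tau_{k-1}$. By Mayer–Vietoris, $H_1(\Delta_k;\mathbb Z)=0$. Also, a real $2$-cochain on $\Delta_k$ is a coboundary if and only if its restrictions to $\Delta_{k-1}$ and $K_k$ are coboundaries.

*Step 1: all vertices of $Q(\Delta_k)$ are $\pm1$ vectors.* For $k=1$, relabel the vertices as $0,\dots,5$. A coboundary $y$ is freely determined by the values $y(0ij)$, through
$$y(ijl)=y(0ij)+y(0jl)-y(0il).$$
Substitute $y(0ij)=2x_{ij}-1$. Then $y(ijl)=2(x_{ij}+x_{jl}-x_{il})-1$. So $Q(\Delta_1)$ becomes Dridi's polytope, and the claim follows.

For $k\ge2$, a point of $Q(\Delta_k)$ is a pair $(y',y'')\in Q(\Delta_{k-1})\times Q(K_k)$ with a common value $2\lambda-1$ on $\tau_{k-1}$. By induction both factors have $\pm1$ vertices. Hence
$$y'=\lambda y'_++(1-\lambda)y'_-,\qquad y''=\lambda y''_++(1-\lambda)y''_-,$$
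where $y'_\pm$ and $y''_\pm$ lie in the faces on which the $\tau_{k-1}$-coordinate is $\pm1$. Each pair $(y'_\pm,y''_\pm)$ lies in a product of two such faces. These products are contained in $Q(\Delta_k)$ and have $\pm1$ vertices. This proves the claim.

Since $H_1(\Delta_k;\mathbb Z)=0$, the columns of $\partial$ generate $N$. By Step 1, every $u_F$ is integral on these columns. So $P_{\Delta_k}$ is reflexive.

*Step 2: the subcomplex.* Consider the chain
$$\mu_1=-[125]-[126]+[134]+[136]+[145]-[234]-[235]-[246]+[356],$$
taken from the cycle of Björner's complex [DHJ, Example 2.3]. Its nine triangles, together with $\tau_1=[456]$, form the six-vertex projective plane. Let $\mu_j$ be obtained by adding $3(j-1)$ to every vertex. Direct expansion gives
$$\partial\mu_j=\partial\tau_j-2\,\partial\tau_{j-1}.\tag{3}$$
Let $\Gamma_k$ be generated by $\tau_k$ and the triangles of $\mu_1,\dots,\mu_k$.

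We claim that $\Gamma_k$ has no nonzero real $2$-cycle. Let $c$ be a cycle, and let $c_1$ be its part on the triangles of $\mu_1$. All other triangles of $\Gamma_k$ use only vertices $\ge4$. So $\partial c_1$ is a $1$-cycle on the vertices $4,5,6$, and equals $\lambda\,\partial\tau_1$ for some $\lambda$. Then $c_1-\lambda\tau_1$ is a real $2$-cycle of the projective plane, which forces $c_1=0$. Repeating this for $\mu_2,\dots,\mu_k$ shows that $c$ is a multiple of $\tau_k$, so $c=0$.

By (3),
$$\partial\tau_0=\partial\Big(2^{-k}\tau_k-\sum_{j=1}^k2^{-j}\mu_j\Big).$$
By the claim, this is the only real filling of $\partial\tau_0$ in $\Gamma_k$. Hence $\partial\tau_0$ has order exactly $2^k$ in $H_1(\Gamma_k;\mathbb Z)$. By Theorem 2, $P_{\Gamma_k}$ has index at least $2^{k-1}$. ∎

This example also limits possible strengthenings of Theorem 1.

- For $\Delta_2$ we have $S(F)=[s]$ for all $F$, and any basis containing the triangles of $\Gamma_2$ violates (A1). So in (c), "contains an admissible basis" cannot be replaced by "all of its bases are admissible".
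- By Theorem 4, the barycentric subdivision of $\Delta_2$ has a non-reflexive polytope. So once $H_d\neq0$, the homeomorphism type of $\Delta$ no longer determines reflexivity, even for $d=2$.

## 5. Proof of Theorem 4

Subsets of an admissible basis are admissible, by uniqueness of coordinates. So if all bases are admissible, Theorem 1(c) shows that $P_A$ and all $P_{A_S}$ are reflexive.

Conversely, assume that $P_A$ is reflexive, and let $B$ be a basis. By Theorem 1 applied to $A_B$, it suffices to prove that the crosspolytope $P_{A_B}$ is reflexive. This means:
$$y\in W\ \text{ and }\ y_i=\pm1\text{ for all }i\in B\quad\Longrightarrow\quad y\in M.\tag{4}$$

### Case 1: $\beta\le1$

The case $\beta=0$ is immediate. Let $\beta=1$, so that $W=z^\perp$ for a primitive integer vector $z$. After negating some columns we may assume $z\ge0$. The bases are the sets $[s]\setminus\{j\}$ with $z_j>0$.

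Put $h=\max z_i$, and let $k$ be any index with $z_k=h$. For every index set $J$, a greedy choice of signs $\varepsilon_j$ gives $|\sum_{j\in J}\varepsilon_jz_j|\le h$. Taking $J=[s]\setminus\{k\}$ yields a vertex $q$ of $Q$ with $q_i=\pm1$ for all $i\ne k$. By (2), $q\in M$.

We claim that for every $i\ne k$,
$$z_i\in\{0,h/2,h\}\qquad\text{and}\qquad v_i:=2e_i-\frac{2z_i}h\,e_k\in M.\tag{5}$$
Fix greedy signs on $[s]\setminus\{i,k\}$, with signed sum $\rho$. The corresponding face of $Q$ is
$$\{(y_i,y_k)\in[-1,1]^2 : z_iy_i+hy_k=-\rho\}.$$
If $z_i=0$, this is an edge whose endpoints differ by $2e_i$. If $z_i>0$, it is an edge because $|\rho|<h+z_i$. Its endpoints lie in $M\cap\{0,\pm1\}^s$, and their difference is proportional to $he_i-z_ie_k$. Up to sign, the difference is therefore $e_i-e_k$, $2e_i-2e_k$ or $2e_i-e_k$. In every case (5) follows.

If $y\in W$ and $y_i$ is an odd integer for all $i\ne k$, then
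$$y=q+\sum_{i\ne k}\frac{y_i-q_i}2\,v_i\in M.\tag{6}$$
This proves (4) for $B=[s]\setminus\{k\}$, for every $k$ with $z_k=h$.

It remains to treat $B=[s]\setminus\{j\}$ with $z_j=h/2$. For $y$ as in (4),
$$y_j-q_j=-2(y_k-q_k)-\sum_{i\ne j,k}\frac{z_i}{z_j}(y_i-q_i).$$
Every term on the right is an even integer. So $y_j$ is odd, and (6) applies.

Note that (5) also shows that the primitive vector $z$ has all its entries in $\{0,\pm1,\pm2\}$.

### Case 2: subdivisions

Let the $d$-simplex $\sigma$ of $\Sigma$ be cut into $n_\sigma\ge d+1$ pieces, oriented coherently with $\sigma$. For a $d$-cochain $y$ on $\Delta$, let $\bar y(\sigma)$ be the sum of $y$ over the pieces of $\sigma$. The map $y\mapsto\bar y$ induces isomorphisms on $H^d$ over $\mathbb R$ and over $\mathbb Z$. Hence:

- $y\in W$ if and only if $\bar y$ is a real coboundary;
- $y\in M$ if and only if $y$ is integral and $\bar y$ is an integral coboundary.

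The basis $B$ omits at most one piece of each $\sigma$. Otherwise the difference of the indicator cochains of two omitted pieces would be a nonzero element of $W$ vanishing on $B$. Mark one piece of each $\sigma$, choosing the omitted piece if there is one.

Let $y$ be as in (4), and write $\bar y=\delta\xi$. Choose an integral cochain $\eta$ such that all entries of $\xi-2\eta$ lie in $[-1,1]$. Then $t=\bar y-2\delta\eta$ satisfies
$$|t(\sigma)|\le d+1\le n_\sigma .$$
Every number in $[-n_\sigma,n_\sigma]$ is a sum of $n_\sigma-1$ signs and one number in $[-1,1]$. So there is $y'\in Q$ with $\overline{y'}=t$ that equals $\pm1$ on all unmarked pieces.

The cochain $y-y'$ is an even integer on every unmarked piece, and $\overline{y-y'}=2\delta\eta$. It is therefore an even integer on every piece, and it lies in $M$. In particular $y'$ is odd on $B$, so it equals $\pm1$ there. Thus $y'$ is a vertex of $Q$. By (2), $y'\in M$, and hence $y\in M$. This proves (4).

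### Barycentric subdivisions

With any coefficient group, the $d$-cycles of $\Delta$ are exactly the subdivisions of the $d$-cycles of $\Sigma$. Each simplex has $(d+1)!$ pieces, which is even, so (A2) always holds in $\Delta$.

For an independent set $S$ in any $d$-complex, the boundary map identifies the group of $\mathbb Q/\mathbb Z$-cycles supported on $S$ with $T_S$. Given an independent set $S$ in $\Delta$, let $S'$ consist of the simplices of $\Sigma$ all of whose pieces lie in $S$. Then $S'$ is independent and $T_S\cong T_{S'}$. Every independent set of $\Sigma$ arises in this way, from its own subdivision.

So $P_\Delta$ is reflexive if and only if $2T_{S'}=0$ for all independent sets $S'$ of $\Sigma$. For an arbitrary set $S'$, the group $T_{S'}$ is a quotient of $T_{B'}$, where $B'$ is a maximal independent subset of $S'$. The condition for independent sets is therefore equivalent to the condition for all subcomplexes. ∎

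## 6. Proof of Theorem 5

In this section, "bounded" means bounded by a computable function of $\beta$. We use two standard facts.

- Membership in $M$ can be tested in polynomial time [Sch, Chapter 5].
- The Steinitz lemma [GS]: vectors of norm at most $r$ in $\mathbb R^\beta$ with sum zero can be ordered so that all partial sums have norm at most $\beta r$. By appending the negative of the sum, it follows that bounded vectors with bounded sum can be ordered with bounded partial sums.

Write $W=\ker Z$, where $Z\in\mathbb Q^{\beta\times s}$ has an identity submatrix on a set $D$ of columns. Let $z_i$ denote the $i$-th column of $Z$.

*Step 1: if $P_A$ is reflexive, the entries of $Z$ lie in a finite set computable from $\beta$.*

Let $j\notin D$. Choose a vertex $p$ of the nonempty polytope
$$\{y\in Q: y_i=0\text{ for all }i\in D\cup\{j\}\},$$
and put $E=\{i:|p_i|<1\}$. The columns $z_i$ with $i\in E\setminus(D\cup\{j\})$ are independent, so $|E|\le2\beta+1$.

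The smallest face of $Q$ containing $p$ has direction space $W\cap\mathbb R^E$. This space is spanned by differences of vertices of $Q$, which lie in $\{0,\pm1,\pm2\}^E$. So, after relabelling $E$, it belongs to a finite list computable from $\beta$. It determines $z_j$: its unique vector supported on $D\cup\{j\}$ with $j$-th entry $1$ restricts to $-z_j$ on $D$.

The algorithm answers "no" if $Z$ fails this test. Otherwise it scales $Z$ to an integer matrix with bounded entries. Then $[s]$ splits into boundedly many *classes* of indices with equal columns. Permutations within the classes preserve $Q$.

*Step 2: reduction to vertices of bounded imbalance.*

A point $q\in Q$ is a vertex if and only if there is a set $D'$ of $\beta$ indices, with independent columns $z_i$, such that $q_i=\pm1$ for all $i\notin D'$. For such a pair $(q,D')$ and a class $X$, put
$$n_X=\sum_{i\in X\setminus D'}q_i .$$
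Call $\sum_X|n_X|$ the *imbalance* of the pair. If $z_X$ denotes the common column of $X$, then
$$\sum_Xn_Xz_X=-\sum_{i\in D'}q_iz_i$$
is bounded.

From each $X\setminus D'$, select $\lfloor|n_X|/2\rfloor$ indices $i$ with $q_i=\operatorname{sign}n_X$. The selected vectors $q_iz_i$ are bounded integer vectors with bounded sum. Order them with bounded partial sums. If the imbalance exceeds a suitable computable $n_0(\beta)$, three partial sums coincide. This gives disjoint nonempty sets $I_1,I_2$ of selected indices with
$$\sum_{i\in I_1}q_iz_i=\sum_{i\in I_2}q_iz_i=0 .$$
Negating $q$ on $I_1$, on $I_2$, and on $I_1\cup I_2$ gives vertices $q^1,q^2,q^{12}$. With the same $D'$, all three have strictly smaller imbalance, and
$$q=q^1+q^2-q^{12}.$$
By induction and (2), $P_A$ is reflexive if and only if $q\in M$ for all pairs $(q,D')$ of imbalance at most $n_0(\beta)$.

*Step 3: testing these vertices.*

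Up to permutations within classes, such a vertex is determined by the classes that meet $D'$ and by the numbers $n_X$. So there are boundedly many orbits. We list representatives by enumerating these data, solving for the coordinates in $D'$, and checking that they lie in $[-1,1]$.

The orbit of $q$ lies in $M$ if and only if $q\in M$ and
$$(q_a-q_b)(e_i-e_j)\in M\qquad\text{whenever }a,b,i,j\text{ lie in one class}.$$
Indeed, the nonzero vectors of this form are exactly the differences of distinct orbit points related by a transposition. Each orbit therefore requires polynomially many membership tests. ∎

## 7. Open questions

We do not know whether the exceptional set in Theorem 1(d) can always be taken to be empty. It can in the cases of Theorem 4, because some minimal filling is supported on a basis. We also do not know the complexity of deciding reflexivity when $\beta$ is unbounded.
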